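\documentclass[12pt]{amsart}

\usepackage{times,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BH}{\mathbb{H}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BHH}{\mathbb{H}^2\times\mathbb{R}}
\newcommand{\si}{S^1_\infty}
\newcommand{\PI}{\partial_\infty}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Arbitrary Topology in $\BHH$ without Bridges]{Area Minimizing Surfaces of Arbitrary Topology in $\BHH$ without Bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

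\begin{abstract}
We give a short, non-inductive proof of Coskunuzer's theorem that every open orientable surface has a proper, area minimizing embedding in $\BHH$.
\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Ros, recorded in \cite{MR}, says that every open orientable surface occurs as a properly embedded minimal surface in $\BHH$. Mart\'in and Rodr\'iguez \cite{MR} proved it for planar domains, and Mart\'in, Mazzeo and Rodr\'iguez \cite{MMR} obtained examples of positive genus by gluing. Mart\'in and White \cite{MW} settled the same question in $\BH^3$ with a bridge principle at infinity. Coskunuzer \cite{Co1} then proved the conjecture in the following strong form.

\begin{thm}\label{main}
Every open orientable surface $S$ admits a proper embedding in $\BHH$ whose image is complete and area minimizing.
\end{thm}

The proof in \cite{Co1}, the only earlier one we know of, attaches bridges at infinity one at a time and passes to a limit. It relies on the solution of the asymptotic Plateau problem for tall curves and on regularity at infinity, both from \cite{Co2}. It also needs a generic uniqueness theorem, since a bridge can only be attached to a uniquely minimizing surface.

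The proof given here uses none of these, and produces the whole surface at once. We pile up regions bounded by geodesics, in layers of height $4\pi$, to form a polyhedral solid $P$. If the geodesics are far apart, one explicit vector field traps a perimeter minimizing set $E$ near $P$. Any ball of fixed size then sees at most one vertical wall of $P$, and for a single wall the minimizer is known explicitly. By compactness, $\partial E$ is a graph over $\partial P$ (Theorem \ref{stackthm}). Finally, three layers suffice to give $\partial P$ any topology: the shape of a floor prescribes the ends, and arches standing on the floor supply the handles.

We quote the interior theory of perimeter minimizers, the formula for the invariant surfaces of Sa Earp and Toubiana \cite{ST}, and the classification of surfaces. Several ideas are borrowed. The vector field is a sub-calibration in the sense of De Philippis and Paolini \cite{DP}. Excluding unwanted topology by a blow-up to a model surface comes from \cite{MW,Co1}, and keeping the pieces far apart is usual in gluing constructions such as \cite{MMR}. The arch is a relative of the ``hanger'' of \cite{Co1}, and the handles are placed as in Richards' model \cite{Ri}. The new ingredients are the polyhedral model and a barrier which treats infinitely many walls simultaneously.

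Section \ref{secprem} states the quoted results. Section \ref{secstack} replaces polyhedral surfaces by area minimizing ones, and Section \ref{sectop} deduces Theorem \ref{main}. Section \ref{secremarks} contains two remarks. The case of a single wall, a standard use of the maximum principle, is proved in the appendix.

\section{Preliminaries}\label{secprem}

Points of $\BHH$ are written $(x,t)$, and $\PI$ denotes the asymptotic boundary. Half-planes $H\subset\BH^2$ are closed, and $\rho_H$ is the signed distance to $\partial H$, positive inside $H$. We fix the height
$$h=4\pi .$$

\noindent{\bf Convention:} An {\em open surface} is connected and noncompact, and has no boundary.

\begin{defn}
A surface is {\em area minimizing} if none of its compact subsurfaces has more area than another compact surface, orientable or not, with the same boundary. A set $E$ of locally finite perimeter is {\em minimizing} in an open set $O$ if $\Per(E;B)\le\Per(F;B)$ whenever $B$ is open and $E\triangle F\Subset B\Subset O$. When $O$ is not mentioned, it is $\BHH$.
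\end{defn}

\begin{lem}\label{gmt} \cite{Gi}, \cite[\S\S 24, 37]{Si} {\rm [Regularity and Compactness]}
After a change on a null set, a set which is minimizing in $O$ is a closed region of $O$ bounded by a smooth, properly embedded minimal surface (possibly empty or disconnected).

If $E_n$ is minimizing in $O_n$ and $O_n\nearrow\BHH$, then a subsequence converges in $L^1_{loc}$ to a minimizing set $E$, and $\partial E_n\to\partial E$ smoothly with multiplicity one on compact sets. In particular, limits of points of $\partial E_n$ lie in $\partial E$.
\end{lem}

We always use this closed representative.

\begin{rmk}\label{mod2}
The boundary of a minimizing set $E$ is complete, being properly embedded. It is also area minimizing. Indeed, let $T\subset\partial E$ and $T'$ be compact surfaces with the same boundary. Then $T+T'$ bounds, mod $2$, a bounded set $D$, and comparing $E$ with $E\triangle D$ gives $\operatorname{area}(T)\le\operatorname{area}(T')$.
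\end{rmk}

\begin{lem}\label{tall} \cite[Proposition 2.1(1) and its proof]{ST} {\rm [Tall Rectangles]}
For a half-plane $H$ and $d>1$, put
$$\lambda_d(\rho)=\int_{\cosh^{-1}d}^{\rho}\frac{d}{\sqrt{\cosh^2u-d^2}}\,du,$$
$$W(H,d)=\{(x,t)\mid \rho_H(x)\ge\cosh^{-1}d,\ \ |t-h/2|\le\lambda_d(\rho_H(x))\}.$$
Then $\partial W(H,d)$ is a smooth, connected, properly embedded minimal surface.
\end{lem}

The substitution $w=(\cosh u)/d$ shows that the half-height of $W(H,d)$ is
$$\ell(d)=\lambda_d(\infty)=\int_1^\infty\frac{dw}{\sqrt{(w^2-1)(w^2-d^{-2})}} .$$
So $\ell$ is continuous and decreases strictly from $\infty$ to $\pi/2$. We fix $a>1$ with $\ell(a)=h/2$. Since $\lambda_a$ is concave, the profile of $W(H,a)$ in the $(\rho_H,t)$-plane is a convex subset of $(0,\infty)\times(0,h)$.

\begin{lem}\label{class} \cite{Ri} {\rm [Classification of Surfaces]}
The space of ends $\E$ of an open orientable surface is homeomorphic to a nonempty closed subset of the Cantor set. The nonplanar ends form a closed subset $\E'$, which is nonempty exactly when the genus is infinite. Two such surfaces are homeomorphic if they have the same genus and homeomorphic pairs $(\E,\E')$.
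\end{lem}

\section{Area Minimizing Surfaces near Stacks}\label{secstack}

\noindent{\em Notation and Setup:} For each $k\in\BZ$, let $\Omega_k\subset\BH^2$ be a closed region, possibly disconnected, bounded by a locally finite family $\G_k$ of complete geodesics. We allow $\Omega_k=\emptyset$ and $\Omega_k=\BH^2$. All these geodesics, from the same or from different families, are assumed disjoint. Put
$$P=\bigcup_{k\in\BZ}\Omega_k\times[kh,(k+1)h],\qquad \delta(P)=\sum_{\gamma\ne\gamma'}e^{-\dist(\gamma,\gamma')/4},$$
where the sum runs over ordered pairs in $\bigcup_k\G_k$. The {\em walls} of $P$ are the strips $\gamma\times[kh,(k+1)h]$ with $\gamma\in\G_k$.

\begin{defn} [Stacks] We call $P$ a {\em stack} if $\delta(P)\le 1/100$ and each $\gamma\in\G_k$ lies either in both of $\Omega_{k-1}$ and $\Omega_{k+1}$, or in neither.
\end{defn}

The boundary of a stack is a topological surface made of walls and horizontal faces. The last condition says that the two faces adjacent to a wall leave it on the same side. The closure of the complement of a stack is again a stack.

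For $\e\ge0$, we say that a set $E$ {\em $\e$-follows} $P$ if, for every $k$, the sets $E$ and $P$ agree almost everywhere on
\begin{equation}\label{follow}
\{(x,t)\mid kh<t<(k+1)h,\ \ |\sin(t/4)|>2e^{-\dist(x,\partial\Omega_k)/4}+\e\}.
\end{equation}
The exponential is read as $0$ when $\partial\Omega_k=\emptyset$.

\begin{thm} [Minimizing Surfaces near Stacks] \label{stackthm}
There is $\delta_0\in(0,1/100)$ such that for every stack $P$ with $\delta(P)<\delta_0$ there are a minimizing set $E$ and a homeomorphism $\partial E\to\partial P$ which moves points a bounded distance.
\end{thm}

\noindent{\em Outline of the Proof:} Step 1 builds a barrier in each layer, and Step 2 uses the barriers to find a minimizing set which follows $P$. Step 3 describes a collar of $\partial P$ fibered by segments. Step 4 shows that $\partial E$ is a section of this collar.

\begin{proof} Let $P$ be a stack, and write $\delta=\delta(P)$.

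\medskip
\noindent{\bf Step 1:} For each $k$ there are an open set $C\subset\BH^2\times(kh,(k+1)h)$ with $C^2$ boundary and a $C^1$ vector field $X$ near $\overline C$ with the following properties. The set $C$ contains \eqref{follow} for $\e=2\sqrt\delta$, its closure misses $\partial\Omega_k\times\BR$, and
\begin{equation}\label{subcal}
|X|\le1\ \text{ on }\overline C,\qquad X=\nu\ \text{ on }\partial C,\qquad \dv X<0\ \text{ in }C,
\end{equation}
where $\nu$ is the outward unit normal.

\medskip
\noindent{\em Proof of Step 1:} We may take $k=0$. Suppose first that $\G_0=\{\gamma_i\}$ is nonempty. Let $\rho_i=\dist(\cdot,\gamma_i)$. Away from $\gamma_i$ we have $|\nabla\rho_i|=1$ and $|\nabla^2\rho_i|=\Delta\rho_i=\tanh\rho_i$. Put
$$v_i=2e^{-\rho_i/4},\qquad v=\sum_i v_i,\qquad C=\{(x,t)\mid 0<t<h,\ v(x)<\sin(t/4)\}.$$
Since $\rho_i+\rho_j\ge\dist(\gamma_i,\gamma_j)$,
\begin{equation}\label{cross}
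\sum_{i\ne j}v_iv_j\le4\delta .
\end{equation}
If $v_m$ is the largest term at $x$, then $v_j^2\le v_mv_j$ for all $j$, so \eqref{cross} gives $(v-v_m)^2\le4\delta$. In other words,
$$v(x)\le 2e^{-\dist(x,\partial\Omega_0)/4}+2\sqrt\delta .$$
Thus $v$ is finite and $C$ contains the required set. As $v_i(y)\le e^{\dist(x,y)/4}v_i(x)$, the series converges locally uniformly, and away from the geodesics so do the series of first and second derivatives. On $\overline C$ we have $v_i\le1$, hence $\rho_i>1$ and $\tanh\rho_i>3/4$.

Away from the geodesics, define
$$Y=\frac1v\sum_iv_i\nabla\rho_i,\qquad q=v^2(1-|Y|^2)=\sum_{i\ne j}v_iv_j\bigl(1-\langle\nabla\rho_i,\nabla\rho_j\rangle\bigr).$$
Then $|Y|\le1$ and $\nabla v=-\frac14vY$. On $\overline C$,
$$\dv Y=\frac1v\sum_iv_i\tanh\rho_i-\frac14+\frac14|Y|^2>\frac12 .$$
The $(i,j)$ term of $q$ is at most $2v_iv_j$, and its gradient has length at most $3v_iv_j$. By \eqref{cross}, $0\le q\le8\delta$ and $|\nabla q|\le12\delta$.

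If $\G_0$ is empty, take $v=q=0$, so that $C$ is the whole layer, and let $Y$ be the gradient of a Busemann function, with $|Y|=\dv Y=1$. In both cases put
$$V=-\sin(t/4)\,Y-\cos(t/4)\,\partial_t,\qquad X=\frac{V}{\sqrt{1-q}} .$$
On $\overline C$ we have $\sin(t/4)\ge v$, and therefore
$$|V|^2=1-\sin^2(t/4)\,(1-|Y|^2)\le1-q .$$
On $\partial C$ we have $\sin(t/4)=v$. So equality holds there, and $V=4\nabla(v-\sin(t/4))$. This shows that $\partial C$ is a regular level set with outward unit normal $X$. Finally, in $C$,
\begin{align*}
\sqrt{1-q}\;\dv X&=\sin(t/4)\Bigl(\frac14-\dv Y-\frac{\langle Y,\nabla q\rangle}{2(1-q)}\Bigr)\\
&\le\sin(t/4)\Bigl(-\frac14+\frac{6\delta}{1-8\delta}\Bigr)<0,
\end{align*}
because $\delta\le1/100$. \hfill$\Box$

\medskip
\noindent{\bf Step 2:} There is a minimizing set $E$ which $2\sqrt\delta$-follows $P$.

\medskip
\noindent{\em Proof of Step 2:} Let $B_j$ be the open ball of radius $j$ about a fixed point, and write $\Per=\Per(\,\cdot\,;B_{j+1})$. By the direct method, some set $F_j$ minimizes $\Per$ among the sets which agree with $P$ outside $B_j$.

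Let $C$ be one of the barriers and $C'=C\cap P$. This is a union of components of $C$, so it also satisfies \eqref{subcal}. The set $F_j\cup C'$ is a competitor for $F_j$, and
$$\Per(F_j\cup C')+\Per(F_j\cap C')\le\Per(F_j)+\Per(C').$$
Hence $\Per(F_j\cap C')\le\Per(C')$. Since $C'\setminus F_j\subset B_j$, the divergence theorem and \eqref{subcal} give
$$\int_{C'\setminus F_j}\dv X\ \ge\ \Per(C')-\Per(F_j\cap C')\ \ge\ 0 .$$
As $\dv X<0$, the set $C'\setminus F_j$ is null. The same argument for the complements of $P$ and $F_j$ shows that $(C\setminus P)\cap F_j$ is null. So $F_j$ agrees with $P$ almost everywhere on every barrier. By Lemma \ref{gmt}, a subsequence converges to a minimizing set $E$ with the same property. \hfill$\Box$

\medskip
\noindent{\bf Step 3:} A collar of $\partial P$.

\medskip
Fix $R=1+\cosh^{-1}a$, and let $\delta$ be so small that the geodesics are more than $2R$ apart. We assign to each $p\in\partial P$ an open geodesic segment $I_p$ with midpoint $p$.

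Consider a wall $\gamma\times[kh,(k+1)h]$, and let $H$ be the side of $\gamma$ on which the two adjacent faces leave it. Each vertical plane orthogonal to $\gamma$ is flat, with Euclidean coordinates $(\rho_H,t)$. In this plane the rectangle $[0,R]\times[kh,(k+1)h]$ has three sides in $\partial P$. Let $c=(R,kh+h/2)$ be the midpoint of the fourth side. For $p$ on the three sides, $I_p$ is the segment with midpoint $p$ and one endpoint at $c$. Every remaining $p\in\partial P$ lies in a horizontal face, and there $I_p$ is vertical, of length $h$.

The two rules agree where $\rho_H=R$, so $I_p$ depends continuously on $p$. The segments issuing from the points $c$ of a wall stay in $\{|\rho_H|\le R,\ |t-kh-h/2|<h\}$, which no other segment enters. Hence all the segments are disjoint. By invariance of domain, their union $U(P)$ is open and the projection $\Pi:U(P)\to\partial P$ along them is continuous.

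\medskip
\noindent{\bf Step 4:} If $\delta$ is smaller than a universal constant $\delta_0$, then $\partial E\subset U(P)$, and $\partial E$ meets every $I_p$ exactly once.

\medskip
\noindent{\em Proof of Step 4:} Otherwise there are stacks $P_n$ with $\delta(P_n)\to0$, sets $E_n$ as in Step 2, and points $p_n$ such that
\begin{itemize}
\item[(i)] $p_n\in\partial E_n\setminus U(P_n)$ for all $n$, or
\item[(ii)] $p_n\in\partial P_n$ and $\partial E_n\cap I_{p_n}$ is not a single point, for all $n$.
\end{itemize}
We pass to subsequences freely. We may also apply isometries of $\BH^2$, translate vertically by multiples of $h$, and replace $P_n$ and $E_n$ by the closures of their complements.

If the distance from $p_n$ to the walls of $P_n$ tends to infinity, move the points $p_n$ into a fixed compact set. If not, some wall stays at bounded distance from $p_n$. Move it to a fixed wall $\partial H\times[0,h]$, keeping $p_n$ bounded, and arrange that $P_n$ agrees with $H\times[0,h]$ near this wall. All the other walls leave every compact set, because $\delta(P_n)\to0$.

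In both cases we may assume that $p_n\to p$ and, by a diagonal argument over the layers, that there is a stack $P_\infty$ with at most one wall which coincides with $P_n$ on any given compact set for large $n$. The segments of Step 3 then coincide on compact sets as well. By Lemma \ref{gmt}, $E_n$ converges to a minimizing set $E_\infty$. Passing to the limit in \eqref{follow}, we see that $E_\infty$ $0$-follows $P_\infty$.

By Lemma \ref{onewall}, $E_\infty=P_\infty$ if there is no wall. If there is one, $E_\infty$ is $P_\infty$ with $H\times[0,h]$ replaced by $W(H,a)$. The profile of $W(H,a)$ is convex, lies in $(0,\infty)\times(0,h)$, and contains the ray $[R,\infty)\times\{h/2\}$ in its interior. The segments through the points of $\partial(H\times[0,h])$ issue from this ray, and their midpoints are outside the profile. Therefore, in both cases, $\partial E_\infty\subset U(P_\infty)$, and $\partial E_\infty$ meets the closure of each segment exactly once, transversally and at an interior point.

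In case (i), $p$ lies in $\partial E_\infty$, hence in the open set $U(P_\infty)$. So $p_n\in U(P_n)$ for large $n$. In case (ii), $I_{p_n}\to I_p$, while $\partial E_n\to\partial E_\infty$ smoothly with multiplicity one. So $\partial E_n$ meets $I_{p_n}$ exactly once for large $n$. Each case is a contradiction. \hfill$\Box$

\medskip
By Step 4, $\Pi:\partial E\to\partial P$ is a continuous bijection between surfaces, hence a homeomorphism by invariance of domain. It moves points by at most $R+h/2$.
\end{proof}

\section{Stacks of Arbitrary Topology}\label{sectop}

It remains to find a stack with $\delta(P)<\delta_0$ whose boundary is homeomorphic to $S$. We describe a single handle first.

\subsection{Arches}
Let $H$ be a half-plane. Choose half-planes $G'\subset G\subset H$, the ideal arc of each lying in the interior of the ideal arc of the next. The region $T=G\setminus\inte G'$ has two ideal arcs. Choose half-planes $L_1,L_2\subset T$ whose ideal arcs lie in the interiors of these two arcs, one in each. We call
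$$\bigl((L_1\cup L_2)\times[h,2h]\bigr)\ \cup\ \bigl(T\times[2h,3h]\bigr)$$
an {\em arch} over $H$. It consists of two pillars and a beam. Placing it on $H\times[0,h]$ replaces the top face $H\times\{h\}$ by a surface $M$ with the same boundary.

\begin{lem}\label{arch}
$M$ is homeomorphic, relative to its boundary, to $H\times\{h\}$ with one handle attached.
\end{lem}

\begin{proof}
The closure $\overline M$ in $\overline{\BH^2}\times\BR$ is a compact connected surface. It is orientable, being part of the boundary of a solid. It consists of three horizontal disks, at heights $h$, $2h$ and $3h$, joined by four vertical bands over $\partial L_1$, $\partial L_2$, $\partial G$ and $\partial G'$. So $\chi(\overline M)=-1$.

The set $\overline M\setminus M$ is a single closed arc. It runs along $\PI H\times\{h\}$, except that at each pillar it goes around the T-shaped outline of that pillar and of the end of the beam above it. This arc and $\partial H\times\{h\}$ make up the boundary of $\overline M$. So $\overline M$ has one boundary circle and is a disk with one handle. Removing the arc gives the claim.
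\end{proof}

For example, remove $m\ge1$ half-planes with disjoint ideal arcs from $\BH^2$, and call the closure of the rest $\Omega_0$. The boundary of the floor $\Omega_0\times[0,h]$ is a sphere with $m$ punctures, and $g$ arches on the floor raise its genus to $g$. In general we need only decide where the half-planes and the arches accumulate.

\subsection{The General Construction}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g$, $\E$ and $\E'$ be the genus, the ends and the nonplanar ends of $S$. By Lemma \ref{class}, we may regard $\E$ as a closed, nowhere dense subset of $\si=\PI\BH^2$.

\medskip
\noindent{\em The stack.} If $g<\infty$, let $A$ be a set of $g$ points of $\si\setminus\E$. If $g=\infty$, let $A=\bigcup_n A_n$, where $A_n\subset\si\setminus\E$ is a finite set within Hausdorff distance $1/n$ of $\E'$. In both cases $A$ has $g$ points, and its set of accumulation points is $\E'$. Let $B$ be a set, disjoint from $A$, consisting of one point from each component of $\si\setminus\E$.

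The set $A\cup B$ accumulates only on $\E$. So there are half-planes $H_z$, for $z\in A\cup B$, whose ideal arcs are pairwise disjoint, miss $\E$, and contain the respective points $z$. If there are infinitely many, their diameters in the disk model tend to $0$. In particular the family is locally finite in $\BH^2$.

For $z\in B$ choose a half-plane $G_z\subset H_z$, and for $z\in A$ choose an arch over $H_z$. We pick the countably many geodesics involved one after another, those of an arch in the order $\partial G,\partial G',\partial L_1,\partial L_2$. Each bounds a half-plane which we are free to shrink towards an ideal point that is not an endpoint of an earlier geodesic. So we can put the $j$-th geodesic so far from the earlier ones that it adds less than $2^{-j}\delta_0$ to the sum defining $\delta$.

Let $\Omega_0=\BH^2\setminus\bigcup_{z\in B}\inte G_z$, and let $P$ be the union of the floor $P_0=\Omega_0\times[0,h]$ and the arches. Thus $\Omega_1$ is the union of the bases of the pillars, $\Omega_2$ is the union of the regions $T$, and the other $\Omega_k$ are empty. The geodesics of $\G_1$ lie in both $\Omega_0$ and $\Omega_2$, while those of $\G_0$ and $\G_2$ miss $\Omega_1$. Hence $P$ is a stack with $\delta(P)<\delta_0$.

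\medskip
\noindent{\em The ends.} The region $\Omega_0$ is convex, so its closure in $\overline{\BH^2}$ is a disk, and the closure of $P_0$ is a ball. The connected surface $\partial P_0$ is the boundary sphere of this ball minus $K\times[0,h]$, where
$$K=\si\setminus\bigcup_{z\in B}\inte\PI G_z .$$
The ends of a domain in the sphere are the components of its complement. So the space of ends of $\partial P_0$ is the space of components of $K$.

Exactly one open arc has been removed from each component of $\si\setminus\E$. Hence each point of $K$ is joined within $K$ to a point of $\E$. Two distinct points of $\E$ are not joined within $K$, since each arc between them contains a component of $\si\setminus\E$. Thus the inclusion $\E\subset K$ induces a continuous bijection from $\E$ to the space of ends of $\partial P_0$. Both spaces are compact Hausdorff, so it is a homeomorphism.

\medskip
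\noindent{\em The handles.} By Lemma \ref{arch}, $\partial P$ is homeomorphic to $\partial P_0$ with one handle attached inside $H_z\times\{h\}$ for each $z\in A$. So $\partial P$ is connected and orientable, of genus $g$. A locally finite family of handles does not change the space of ends, and an end becomes nonplanar exactly when handles accumulate at it. In the sphere, the handles accumulate precisely on $\E'\times\{h\}$. By Lemma \ref{class}, $\partial P$ is homeomorphic to $S$.

\medskip
Theorem \ref{stackthm} now gives a minimizing set $E$ whose boundary is homeomorphic, hence diffeomorphic, to $S$. By Lemma \ref{gmt} and Remark \ref{mod2}, $\partial E$ is properly embedded, complete and area minimizing.
\end{proof}

\section{Final Remarks}\label{secremarks}

\subsection{Limit Sets}
The homeomorphism $\partial E\to\partial P$ moves points a bounded distance. So the limit set of an end of $\partial E$ projects into the corresponding component of $K$, and distinct ends have disjoint limit sets. This property was obtained in \cite{MR} for planar domains, and in \cite{MW} for surfaces in $\BH^3$.

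\subsection{The Height of the Layers}
The proof in \cite{Co1} needs an unspecified large height $K_0$, which comes from showing that two tall rectangles with common vertical sides do not minimize area; see \cite[Section 6.2]{Co1} and the appendix of \cite{FMMR}. Steps 1 and 2 take the place of that comparison. The value $h=4\pi$ was chosen to keep the estimate of $\dv X$ short, and we have not tried to optimize it.

\section{Appendix}

\subsection{Stacks with at Most One Wall}
Part (b) below is a version of the uniqueness of tall rectangles \cite[Section 3.1]{Co2}. We prove it directly, by the usual sliding argument.

\begin{lem}\label{onewall}
Let $E$ be a minimizing set which $0$-follows a stack $P$.
\begin{itemize}
\item[(a)] If $P$ has no wall, then $E=P$.
\item[(b)] If $P$ has exactly one wall, with $\Omega_0=H$ a half-plane and $\Omega_{\pm1}=\emptyset$, then $E$ is obtained from $P$ by replacing $H\times[0,h]$ with $W(H,a)$.
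\end{itemize}
\end{lem}

\begin{proof}
In a layer without walls, \eqref{follow} is the whole open layer, so $E$ and $P$ agree there. This proves (a). In case (b) it shows that $F=E\cap\{-h<t<2h\}$ is a closed region in $\{0\le t\le h\}$ with smooth minimal boundary. We must show that $F=W(H,a)$. We use two facts.
\begin{itemize}
\item[(1)] For every $\eta>0$ there is $r$ such that $\{\rho_H\ge r\}\times[\eta,h-\eta]\subset\inte F$.
\item[(2)] There is $b$ such that $\rho_H\ge-b$ on $F$.
\end{itemize}
The first is immediate from \eqref{follow}. If the second fails, there are points of $F$ with $\rho_H\to-\infty$, and by moving them vertically we may take them in $\partial F$. Bring them to a fixed vertical line by isometries of $\BH^2$. By Lemma \ref{gmt}, a subsequence of the moved copies of $E$ converges to a minimizing set with a boundary point in $\{0\le t\le h\}$. But by \eqref{follow} the limit is empty in $\{-h<t<2h\}$. This proves (2).

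Let $H_s$, $s\in\BR$, be the translates of $H=H_0$ along a geodesic orthogonal to $\partial H$, shrinking as $s$ increases.

\medskip
\noindent{\em Sliding from inside.} Fix $d>a$ and $\sigma>0$, and let $W_s=W(H_s,d)$ for $s\ge\sigma$. Then $W_s\subset H_s\times[\eta,h-\eta]$ with $\eta=h/2-\ell(d)>0$. By (1), $W_s\subset\inte F$ for large $s$. Moreover $W_s\setminus\inte F$ always lies in the compact set
$$\bigl(H_\sigma\cap\{\rho_H\le r\}\bigr)\times[0,h].$$
If $W_s\setminus\inte F$ is nonempty for some $s\ge\sigma$, there is therefore a largest such $s$. For this value $W_s\subset F$, and the two boundaries touch. The strong maximum principle gives $\partial W_s\subset\partial F$. This is impossible, because $\partial W_s\cap\partial F$ is compact. Hence $W(H_\sigma,d)\subset F$.

\medskip
\noindent{\em Sliding from outside.} Fix $1<d<a$ and $\sigma<0$, and let $W_s=W(H_s,d)$ for $s\le\sigma$. Now $\ell(d)>h/2$, so $\inte W_s$ contains $\{\rho_{H_s}\ge r'\}\times[0,h]$ for some $r'$ independent of $s$. By (2), $F\subset\inte W_s$ for $s$ very negative. Moreover $F\setminus\inte W_s$ always lies in
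$$\bigl(\{\rho_H\ge-b\}\cap\{\rho_{H_\sigma}\le r'\}\bigr)\times[0,h],$$
which is compact because $H$ and the complement of $H_\sigma$ have disjoint ideal arcs. A first contact is excluded as before. Hence $F\subset W(H_\sigma,d)$.

\medskip
Letting $\sigma\to0$ and $d\to a$ in both inclusions gives $\inte W(H,a)\subset F\subset W(H,a)$. Since $F$ is closed, $F=W(H,a)$.
\end{proof}

\end{document}
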